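\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathbb K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\LLL}[1]{|\!|\!|#1|\!|\!|}

\title{A short proof of the quantitative diffusive limit\\
for the Vlasov-Poisson-Fokker-Planck model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Blaustein's theorem on the strong $L^2$ convergence
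of the Vlasov-Poisson-Fokker-Planck model to the drift-diffusion-Poisson
equation, for large data and in any dimension. The error is the dissipation
of a single modulated energy, so one Gr\"onwall inequality gives convergence
once the electric fields are bounded. No spatial regularity is propagated. We
recover the same explicit time intervals, replace a double exponential by a
single one, and obtain the rate $\eps$ up to the initial error. On the whole
space, and for exponents $p<2$, the original statement needs a further
assumption on the data. We supply one and give counterexamples without it.
\end{abstract}

\section{Introduction}

\subsection{Physical model and motivation}
Let $\K$ be $\R$ or $\T=\R/\mathbb Z$. Electrons with density
$f^\eps(t,x,v)\ge0$ on $\K^d\times\R^d$ move through a fixed background of
ions, whose density $\rho_i\ge0$ lies in $L^1(\K^d)$. In the diffusive
scaling, the Vlasov-Poisson-Fokker-Planck model is
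\begin{equation}\label{VPFP}
\left\{
\begin{aligned}
&\partial_tf^\eps+\frac1\eps\,v\cdot\nabla_xf^\eps
+\frac1\eps\,E^\eps\cdot\nabla_vf^\eps
=\frac1{\eps^2}\,\nabla_v\cdot\left(vf^\eps+\nabla_vf^\eps\right),\\
&E^\eps=\nabla\Delta^{-1}(\rho^\eps-\rho_i),\qquad
\rho^\eps=\int f^\eps\dd v .
\end{aligned}
\right.
\end{equation}
On $\R^d$, the operator $\nabla\Delta^{-1}$ is the convolution with
$x/(|\mathbb S^{d-1}|\,|x|^d)$. On $\T^d$, it acts on the mean-free part of
its argument. The initial datum $f^\eps_0$ has mass one, and so does $\rho_i$
when $\K=\T$. We want to measure the distance between $f^\eps$ and its limit
as $\eps\to0$.

\subsection{Formal derivation}
Let $\cM(v)=(2\pi)^{-d/2}e^{-|v|^2/2}$, and define the current and the stress
by
\[
j^\eps=\frac1\eps\int vf^\eps\dd v,\qquad
S^\eps=\int(v\otimes v-\mathrm{Id})f^\eps\dd v .
\]
Integrating \eqref{VPFP} in $v$ against $1$ and $\eps v$ gives the exact
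relations
\begin{equation}\label{moments}
\partial_t\rho^\eps+\nabla\cdot j^\eps=0,\qquad
j^\eps=\rho^\eps E^\eps-\nabla\rho^\eps-\nabla\cdot S^\eps
-\eps^2\partial_tj^\eps .
\end{equation}
Collisions drive $f^\eps$ to $\rho^\eps\cM$, whose stress is zero. Dropping
the last two terms in \eqref{moments}, we expect $f^\eps\to\rho\cM$, where
\begin{equation}\label{DD}
\partial_t\rho+\nabla\cdot j=0,\qquad j=\rho E-\nabla\rho,\qquad
E=\nabla\Delta^{-1}(\rho-\rho_i).
\end{equation}

F.~Poupaud and J.~Soler \cite{PS} first justified this limit, for short times
in general dimension, by means of weighted $L^p$ estimates. Compactness methods
reach arbitrary times, without a rate: see T.~Goudon \cite{Go} for $d=2$, and
N.~El Ghani and N.~Masmoudi \cite{EM} for any $d$. M.~Herda and
L.~M.~Rodrigues \cite{HR} obtained convergence uniformly in time for $d=2$ in
a weakly nonlinear regime, and M.~Zhong \cite{Zh} found optimal rates near
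equilibrium. For large data, Y.-P.~Choi and O.~Tse \cite{CT} proved a rate in
Wasserstein distance. Y.-P.~Choi and J.~Jung \cite{CJ} proved one in relative
entropy, for well-prepared data and limits such that $E-\nabla\log\rho$ is
bounded and Lipschitz.

The result that concerns us is due to A.~Blaustein \cite{Bl}. It gives a rate
in a weighted $L^2$ space for large, ill-prepared data in any dimension. Its
proof goes through the shifted density
\begin{equation}\label{defpi}
\pi^\eps(t,y)=\int f^\eps(t,y-\eps v,v)\dd v,
\end{equation}
based on a change of variables that goes back to H.~A.~Kramers \cite{Kr} and
also appears in \cite{CT}. That proof couples an $L^p$ estimate of $f^\eps$
with a nonlinear $L^p$ stability estimate for $\pi^\eps-\rho$. It then
propagates a spatial modulus of continuity of $f^\eps$, and uses this modulus
to compare $\pi^\eps$ with $\rho^\eps$.

We remove the stability estimate, the propagation of regularity and the
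comparison of the two densities. In their place, we test the difference
between \eqref{moments} and \eqref{DD} against $E^\eps-E$. The resulting
functional has familiar ingredients. It is a modulated energy in the sense of
Y.~Brenier \cite{Br}, whose leading term $\|E^\eps-E\|_{L^2}^2$ is also used
in \cite{CT,CJ}. Its cross term is of the type introduced for hypocoercivity
by J.~Dolbeault, C.~Mouhot and C.~Schmeiser \cite{DMS}. Related moment
computations appear in \cite{HR} and, for the linear equation, in \cite{BF}.
Our bound on the fields is a shortened form of an argument of \cite{Bl}, and
we prove it in full.

Section~\ref{sec:main} states the theorem, Section~\ref{sec:est} contains the
estimates and Section~\ref{sec:proof} combines them. The counterexamples are
in Appendix~\ref{app}, which the proof does not use.

\section{Functional setting and main result}\label{sec:main}
We write $\|\cdot\|_q$ for the norm of $L^q(\K^d)$, $q'=q/(q-1)$, and
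$\tau_{x_0}f(x,v)=f(x+x_0,v)$. The space $L^q(\cM)$ has the norm
\[
\LLL f_q=\left(\iint\left|\frac f\cM\right|^q\cM\dd x\dd v\right)^{1/q}.
\]
A subscript $0$ on a function denotes its initial value. As in \cite{Bl},
existence is not our subject. Strong solutions are given: they preserve sign
and mass, and are regular enough for the integrations by parts below, with
norms that are continuous in time.

\begin{theorem}\label{main}
Let $p>d$, $\gamma=1-d/p$ and $\beta=(p-d)/(p-1)$. Let
$\rho_0\in L^p\cap L^\infty$ and $\rho_i\in L^{p+1}\cap L^\infty$. Assume
that, for some $m_p\ge1$ independent of $\eps$,
\begin{equation}\label{H1}
\LLL{f^\eps_0}_p
+\sup_{|x_0|\le1}\frac{\LLL{\tau_{x_0}f^\eps_0-f^\eps_0}_p}{|x_0|^\beta}
+\frac{\|\pi^\eps_0-\rho^\eps_0\|_p+\|\rho^\eps_0-\rho_0\|_p}{\eps^\beta}
\le m_p .
\end{equation}
If $\K=\R$ or $p<2$, assume also that
\begin{equation}\label{H2}
\LLL{f^\eps_0}_2+\eps^{-\beta}\|E^\eps_0-E_0\|_2\le m_p .
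\end{equation}
Set
\begin{gather*}
C_{\rho_0,\rho_i}=\max\left(\|\rho_0\|_p^2,\ \|\rho_i\|_{p+1}^{2-2/p^2},\
\|\rho_0\|_\infty,\ \|\rho_i\|_\infty\right),\\
\lambda=\max\left(C_{\rho_0,\rho_i},\ 1,\ \|\rho_i\|_1^2,\
\|\rho_i\|_p^2\right).
\end{gather*}
Let $f^\eps$ and $\rho$ be strong solutions of \eqref{VPFP} and \eqref{DD}
starting from $f^\eps_0$ and $\rho_0$. There is $C=C(d,p)$ such that
\begin{equation}\label{rate}
\|f^\eps-\rho\cM\|_{L^2([0,t],L^2(\cM))}\le C\,m_p\,\eps^\beta\,e^{C\lambda t}
\end{equation}
for all $\eps\le1$ and all
\[
t\le T^\eps:=\frac1{C\lambda}\ln\left(1+
\frac{\lambda\,\eps^{-\gamma}}
{4\LLL{f^\eps_0}_p^2+C\,m_p^2\,\eps^{\gamma(1+\frac2{p-1})}}\right).
\]
Moreover $T^\eps\to+\infty$ as $\eps\to0$. Hence, for each $T>0$, there are
$C_T,\eps_T>0$ such that
\begin{equation}\label{rateT}
\|f^\eps-\rho\cM\|_{L^2([0,T],L^2(\cM))}\le C_T\,\eps^\beta
\qquad\text{for all }\eps\le\eps_T .
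\end{equation}
\end{theorem}

\begin{remark}[Comparison with {\cite[Theorem 2.1]{Bl}}]\label{rem:compare}
On the torus, H\"older's inequality gives $\LLL{f^\eps_0}_p\ge1$ and
$1=\|\rho_i\|_1\le\|\rho_i\|_p\le\|\rho_i\|_{p+1}^{1-1/p^2}$. So $m_p\ge1$ is
automatic and $\lambda=C_{\rho_0,\rho_i}$. If also $p\ge2$, which is always
the case when $d\ge2$, then \eqref{H1} implies \eqref{H2}, because
\[
\LLL{f^\eps_0}_2\le\LLL{f^\eps_0}_p,\qquad
\|E^\eps_0-E_0\|_2\le\|\rho^\eps_0-\rho_0\|_2\le\|\rho^\eps_0-\rho_0\|_p .
\]
In this case the hypotheses and the time $T^\eps$ are exactly those of
\cite{Bl}, and \eqref{rate} implies the bound stated there, namely
\[
\eps^\beta\left(C\,m_p^{2p'}e^{C\lambda t}
+\exp\left(C\lambda^{-1}m_p^2\,e^{C\lambda t}\right)\right).
\]
The remaining cases are $\K=\R$, and $d=1$ with $p<2$. There our statement
differs from that of \cite{Bl}: we add \eqref{H2} and, on $\R^d$, we take
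$m_p\ge1$ and use $\lambda$ in place of $C_{\rho_0,\rho_i}$. A correction is
unavoidable. In each of these cases, Appendix~\ref{app} shows that even
\eqref{rateT} is false under the original hypotheses.
\end{remark}

The proof rests on a functional $\cH$, of size $\|E^\eps-E\|_2^2+\eps^2$,
that satisfies
\[
\ddt\cH+\LLL{f^\eps-\rho\cM}_2^2
\le4\max\left(\|E^\eps\|_\infty^2,\|E\|_\infty^2\right)\cH .
\]
It is therefore enough to bound the two fields.

\section{\textit{A priori} estimates}\label{sec:est}
Throughout, $\eps\le1$ and $c$ denotes constants that depend only on $d$ and
$p$. By \eqref{H1}, $\rho_0$ is an $L^p$ limit of probability densities. Thus
$\rho\ge0$ and $\|\rho\|_1\le1$, with equality on the torus.

We use two classical inequalities. The first follows from the
Calder\'on-Zygmund and Morrey inequalities \cite[Chapters 7 and 9]{GT}: if
$g\in L^1\cap L^p$ and $F=\nabla\Delta^{-1}g$, then
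\begin{equation}\label{Morrey}
\|F\|_\infty\le c\left(\|g\|_1+\|g\|_p\right),\qquad
|F(x)-F(y)|\le c\,|x-y|^\gamma\,\|g\|_p .
\end{equation}
The second is the Gaussian Poincar\'e inequality, in the form
\begin{equation}\label{Poincare}
\LLL{f^\eps-\rho^\eps\cM}_2^2
\le\iint\left|\nabla_v(f^\eps/\cM)\right|^2\cM\dd x\dd v .
\end{equation}
We also note that, by H\"older's inequality for the measure $\cM\dd v$,
\begin{equation}\label{Holder}
\int(1+|v|)\,\|f(\cdot,v)\|_q\dd v\le c\,\LLL f_q,\qquad q\in\{2,p\}.
\end{equation}

We begin with the energy inequalities. The kinetic ones come from \cite{PS}.

\begin{lemma}\label{lem:energy}
For $q\ge2$, we have
\begin{align}
\ddt\LLL{f^\eps}_q^2&\le(q-1)\,\|E^\eps\|_\infty^2\,\LLL{f^\eps}_q^2,
\label{Eq}\\
\ddt\LLL{f^\eps}_2^2+\frac1{\eps^2}\LLL{f^\eps-\rho^\eps\cM}_2^2
&\le\|E^\eps\|_\infty^2\,\LLL{f^\eps}_2^2,\label{E2}\\
\ddt\|\rho\|_2^2+\|j\|_2^2&\le\|E\|_\infty^2\,\|\rho\|_2^2 .\label{Erho}
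\end{align}
\end{lemma}

\begin{proof}
Put $h=f^\eps/\cM$ and $a=\eps^{-1}\nabla_vh$. Multiply \eqref{VPFP} by
$h^{q-1}$ and \eqref{DD} by $\rho$, and integrate by parts. Free transport
contributes nothing, and we get
\[
\frac1q\ddt\LLL{f^\eps}_q^q
=(q-1)\iint h^{q-2}\,a\cdot(hE^\eps-a)\,\cM\dd x\dd v,\qquad
\frac12\ddt\|\rho\|_2^2=\int j\cdot(\rho E-j)\dd x .
\]
Now use $2a\cdot(b-a)\le|b|^2-|a|^2$, together with \eqref{Poincare} for
\eqref{E2}.
\end{proof}

The next lemma uses the repulsive sign of the interaction. The case $R=0$ is
treated in \cite[Appendix A]{Bl}. Allowing a source lets us apply the same
argument to $\pi^\eps$ itself.

\begin{lemma}\label{lem:DD}
Let $p\ge2$. Suppose that $n\ge0$, $\|n\|_1\le1$ and
\[
\partial_tn+\nabla\cdot(nF+R)=\Delta n,\qquad\nabla\cdot F=n-\rho_i .
\]
Then
$\displaystyle\|n(t)\|_p^2\le\max\left(\lambda,\|n_0\|_p^2\right)
+p\int_0^t\|R\|_p^2\dd s$.
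\end{lemma}

\begin{proof}
Multiplying by $n^{p-1}$ and using the Young and H\"older inequalities, we
find
\begin{align*}
\frac1p\ddt\|n\|_p^p
&=\frac{p-1}p\int(\rho_i-n)\,n^p\dd x
+(p-1)\int n^{p-2}\,\nabla n\cdot(R-\nabla n)\dd x\\
&\le\frac{p-1}p\,\|n\|_{p+1}^p\left(\|\rho_i\|_{p+1}-\|n\|_{p+1}\right)
+\frac{p-1}4\,\|R\|_p^2\,\|n\|_p^{p-2}.
\end{align*}
Since $\|n\|_1\le1$, we have $\|n\|_p\le\|n\|_{p+1}^{1-1/p^2}$. So whenever
$\|n\|_p^2>\lambda$, the first term is negative and
$\ddt\|n\|_p^2\le p\|R\|_p^2$. Integrate from the last time in $[0,t]$ at
which $\|n\|_p^2\le\lambda$, or from $0$ if there is none.
\end{proof}

We can now bound the fields. The comparison \eqref{EI} below is the idea of
\cite[Lemma 3.1]{Bl}.

\begin{proposition}\label{prop:field}
Let $\delta=\eps^\gamma\LLL{f^\eps_0}_p^2+\|\pi^\eps_0-\rho_0\|_p^2$. There
is $A=A(d,p)\ge4$ such that
\[
\max\left(\|E^\eps(t)\|_\infty^2,\|E(t)\|_\infty^2\right)\le A(\lambda+\delta)
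\qquad\text{for }\
t\le T_*:=\frac1{pA\lambda}\ln\left(1+\frac\lambda\delta\right).
\]
\end{proposition}

\begin{proof}
If $d=1$, the kernel of $\nabla\Delta^{-1}$ is bounded by $1$, so both fields
are bounded by $1+\|\rho_i\|_1\le2\sqrt\lambda$. Let $d\ge2$, so that $p>2$.
Lemma~\ref{lem:DD} with $R=0$ gives $\|\rho\|_p^2\le\lambda$, and then
$\|E\|_\infty^2\le c\lambda$ by \eqref{Morrey}.

When \eqref{VPFP} is tested against $\varphi(x+\eps v)$, transport and
friction cancel, which leaves
\begin{equation}\label{weakpi}
\ddt\int\varphi\,\pi^\eps\dd y
=\iint\left[E^\eps(x)\cdot\nabla\varphi(x+\eps v)
+\Delta\varphi(x+\eps v)\right]f^\eps\dd x\dd v .
\end{equation}
Thus Lemma~\ref{lem:DD} applies to $n=\pi^\eps$, with
\[
F=\nabla\Delta^{-1}(\pi^\eps-\rho_i),\qquad
R(y)=\int\left[E^\eps(y-\eps v)-F(y)\right]f^\eps(y-\eps v,v)\dd v .
\]
Write $F_w=\nabla\Delta^{-1}f^\eps(\cdot,w)$ for $w\in\R^d$, and
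$F_i=\nabla\Delta^{-1}\rho_i$. Then
\[
E^\eps(y-\eps v)-F(y)
=\int\left[F_w(y-\eps v)-F_w(y-\eps w)\right]\dd w+F_i(y)-F_i(y-\eps v).
\]
As $|v-w|^\gamma\le(1+|v|)(1+|w|)$, inequalities \eqref{Morrey} and
\eqref{Holder} give
\begin{equation}\label{EI}
|E^\eps(y-\eps v)-F(y)|
\le c\,\eps^\gamma(1+|v|)\left(\LLL{f^\eps}_p+\sqrt\lambda\right).
\end{equation}
Set $z=\eps^\gamma\LLL{f^\eps}_p^2$ and $B=\lambda+\delta$. By \eqref{EI},
Minkowski's inequality and \eqref{Holder}, we have
$\|R\|_p^2\le c(z+\lambda)z$. By \eqref{EI} with $v=0$ and \eqref{Morrey}, we
have $\|E^\eps\|_\infty^2\le c(\lambda+z+\|\pi^\eps\|_p^2)$. Since
$\|\pi^\eps_0\|_p^2\le2B$, Lemma~\ref{lem:DD} yields
\begin{equation}\label{boot}
\|E^\eps(t)\|_\infty^2
\le c_0\left(B+z(t)+\int_0^t(z+\lambda)\,z\dd s\right).
\end{equation}
We choose $c_0=c_0(d,p)\ge1$ so that also $\|E\|_\infty^2\le c_0\lambda$.

Take $A=9c_0$. As $z(0)\le\delta$, we have
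$\|E^\eps_0\|_\infty^2\le2c_0B<AB$. Suppose that
$\|E^\eps\|_\infty^2\le AB$ on $[0,t]$, with $t\le T_*$. For $s\le t$,
\eqref{Eq} gives
\[
z(s)\le\delta\,e^{pABs}\le\delta\,e^{pABT_*}
=B\left(1+\lambda/\delta\right)^{\delta/\lambda}\le3B .
\]
Integrating the first of these bounds, we also get
$\int_0^tz\dd s\le3B/(pAB)\le1$. So \eqref{boot} gives
$\|E^\eps(t)\|_\infty^2\le8c_0B<AB$. By continuity, the bound holds up to
$T_*$.
\end{proof}

The main estimate is the following. It involves the data only through
\[
\cE_0=\|E^\eps_0-E_0\|_2+\eps\,\LLL{f^\eps_0}_2+\eps\,\|\rho_0\|_2 .
\]

\begin{proposition}\label{prop:energy}
If $\|E^\eps\|_\infty^2\le\Lambda$ and $\|E\|_\infty^2\le\Lambda$ on $[0,t]$,
then
\[
\frac12\|(E^\eps-E)(t)\|_2^2+\int_0^t\LLL{f^\eps-\rho\cM}_2^2\dd s
\le7\,\cE_0^2\,e^{4\Lambda t}.
\]
\end{proposition}

\begin{proof}
We may assume $\cE_0<\infty$. Put
\[
u=\rho^\eps-\rho,\qquad G=E^\eps-E=\nabla\Delta^{-1}u,\qquad
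r=\LLL{f^\eps-\rho^\eps\cM}_2 .
\]
By Plancherel's theorem, $\|\nabla G\|_2=\|u\|_2$. By orthogonality,
$r\le\LLL{f^\eps}_2$ and $\LLL{f^\eps-\rho\cM}_2^2=\|u\|_2^2+r^2$. The
functions $1$, $v_k$, $(v_k^2-1)/\sqrt2$ and $v_kv_l$ ($k<l$) are orthonormal
for $\cM\dd v$, so Bessel's inequality gives
\begin{equation}\label{Bessel}
\eps^2\|j^\eps\|_2^2+\tfrac12\|S^\eps\|_2^2\le r^2 .
\end{equation}

Let $\mathbb P=\nabla\Delta^{-1}\nabla\cdot{}$ be the orthogonal projection
of $L^2$ onto gradient fields. Subtracting \eqref{DD} from \eqref{moments},
we get
\begin{equation}\label{diff}
\partial_tG=-\mathbb P(j^\eps-j),\qquad
j^\eps-j=uE^\eps+\rho\,G-\nabla u-\nabla\cdot S^\eps-\eps^2\partial_tj^\eps .
\end{equation}
Both currents are square integrable in $(t,x)$ by Lemma~\ref{lem:energy} and
\eqref{Bessel}, so $G$ stays in $L^2$. Since $\mathbb PG=G$, we have
$\frac12\ddt\|G\|_2^2=-\int G\cdot(j^\eps-j)$. Insert the second relation of
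\eqref{diff}, integrate by parts and use $\nabla\cdot G=u$:
\begin{multline*}
\ddt\left(\frac12\|G\|_2^2-\eps^2\int G\cdot j^\eps\right)
+\|u\|_2^2+\int\rho\,|G|^2\\
=-\int u\,E^\eps\cdot G-\int\nabla G:S^\eps
+\eps^2\int j^\eps\cdot\mathbb P(j^\eps-j).
\end{multline*}
The three terms on the right are bounded respectively by
\[
\tfrac14\|u\|_2^2+\Lambda\|G\|_2^2,\qquad
\tfrac14\|u\|_2^2+\|S^\eps\|_2^2,\qquad
\tfrac32\eps^2\|j^\eps\|_2^2+\tfrac12\eps^2\|j\|_2^2 .
\]
Using $\rho\ge0$ and \eqref{Bessel}, we obtain
\begin{equation}\label{almost}
\ddt\left(\|G\|_2^2-2\eps^2\int G\cdot j^\eps\right)+\|u\|_2^2
\le2\Lambda\|G\|_2^2+4r^2+\eps^2\|j\|_2^2 .
\end{equation}

The last two terms are multiples of the dissipations in \eqref{E2} and
\eqref{Erho}. We therefore set
\[
\cH=\|G\|_2^2-2\eps^2\int G\cdot j^\eps
+5\eps^2\LLL{f^\eps}_2^2+\eps^2\|\rho\|_2^2 .
\]
By \eqref{Bessel}, the cross term is at most
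$\frac12\|G\|_2^2+2\eps^2\LLL{f^\eps}_2^2$ in absolute value. Hence
\[
\cH\ge\tfrac12\|G\|_2^2+3\eps^2\LLL{f^\eps}_2^2+\eps^2\|\rho\|_2^2,
\qquad\cH(0)\le7\,\cE_0^2 .
\]
Adding $5\eps^2$ times \eqref{E2} and $\eps^2$ times \eqref{Erho} to
\eqref{almost} gives
\[
\ddt\cH+\|u\|_2^2+r^2
\le\Lambda\left(2\|G\|_2^2+5\eps^2\LLL{f^\eps}_2^2+\eps^2\|\rho\|_2^2\right)
\le4\Lambda\,\cH ,
\]
and Gr\"onwall's lemma concludes.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}
Take $C=4pA\ge16$. By \eqref{H1} and the identity
$2\beta-\gamma=\gamma(1+\frac2{p-1})$,
\[
\delta\le\eps^\gamma\left(\LLL{f^\eps_0}_p^2
+m_p^2\,\eps^{\gamma(1+\frac2{p-1})}\right),
\]
and therefore
\[
T^\eps\le\frac1{C\lambda}\ln\left(1+\frac\lambda\delta\right)
\le\min\left(T_*,\frac1{C\delta}\right).
\]
Let $t\le T^\eps$. By Proposition~\ref{prop:field}, we may apply
Proposition~\ref{prop:energy} with $\Lambda=A(\lambda+\delta)$. Since
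$4\Lambda t\le C\lambda t+1$ and $7e\le25$, this gives
\begin{equation}\label{sharp}
\|f^\eps-\rho\cM\|_{L^2([0,t],L^2(\cM))}\le5\,\cE_0\,e^{C\lambda t}.
\end{equation}
Condition \eqref{H2} holds in all cases, by assumption or by
Remark~\ref{rem:compare}. It implies $\|\rho^\eps_0\|_2\le m_p$, hence
$\|\rho_0\|_2\le m_p$ by Fatou's lemma. As $\beta\le1$, we get
$\cE_0\le2m_p\eps^\beta$, which proves \eqref{rate}. Finally, the denominator
inside the logarithm defining $T^\eps$ is at most $(4+C)m_p^2$. So
$T^\eps\to+\infty$, and \eqref{rateT} follows. \qed

\section{Conclusion}
The proof separates two tasks. The exponent $p$ and the shifted density serve
only to bound the field, and so fix the time interval. The rate comes from the
moment equations \eqref{moments} and does not depend on $p$.

In particular, the translation term in \eqref{H1} was never used. For a fixed
datum $f_0\in L^2(\cM)\cap L^p(\cM)$ with density $\rho_0\in L^\infty$,
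dominated convergence gives $\pi^\eps_0\to\rho_0$ in $L^p$, so $\delta\to0$.
Propositions~\ref{prop:field} and~\ref{prop:energy} then give the rate
$O(\eps)$ on every bounded time interval, with no spatial regularity. This
rate is optimal. Indeed, on the torus with $\rho_i=1$ and $v_0\ne0$, the
solution $f^\eps=\cM(v-e^{-t/\eps^2}v_0)$ satisfies
$\LLL{f^\eps-\cM}_2\ge|v_0|\,e^{-t/\eps^2}$ by \eqref{Bessel}.

\appendix
\section{Counterexamples without assumption \eqref{H2}}\label{app}
The argument of \cite{Bl} uses $\LLL\cdot_2\le\LLL\cdot_p$, and the first
bound of \eqref{Morrey} without the $L^1$ norm. These two inequalities hold
together only when $\K=\T$ and $p\ge2$. In every other case, we give data that
satisfy all the hypotheses of Theorem~\ref{main} except \eqref{H2}, and for
which \eqref{rateT} fails.

\subsection*{The torus, with $d=1$ and $1<p<2$}
A centered Gaussian in $v$ of variance $\theta$ belongs to $L^q(\cM)$ exactly
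when $\theta<q'$. Let $\rho_0=\rho_i=1$, and let $f^\eps_0$ be this Gaussian
with $2<\theta<p'$. Then \eqref{H1} holds. The solution is the Gaussian of
variance $1+(\theta-1)e^{-2t/\eps^2}$. It stays outside $L^2(\cM)$ for a
positive time, so the left side of \eqref{rateT} is infinite.

\subsection*{The whole space, with any $p>d$}
Let $\rho_i=0$, and let $\chi$ be a smooth probability density with compact
support in $\{x_1>1\}$. For $k\ge1$, set
\[
\ell_k=2^k,\qquad\mu_k=\frac1{k(k+1)},\qquad
\chi_k=\ell_k^{-d}\chi(\cdot/\ell_k),\qquad
\rho_0=\sum_{k\ge1}\mu_k\chi_k ,
\]
and define $\eps_k$ by $\eps_k^\beta=\ell_k^{-d/p'}$. Take
$f^\eps_0=\rho^\eps_0\cM$, where
\[
\rho^{\eps_k}_0(x)=\rho_0(x)+\mu_k\left(\chi_k(-x)-\chi_k(x)\right),
\]
and $\rho^\eps_0=\rho_0$ for all other $\eps$. These smooth probability
densities are bounded in $W^{1,1}\cap W^{1,\infty}$, and
$\|\rho^\eps_0-\rho_0\|_p\le2\|\chi\|_p\,\eps^\beta$. So \eqref{H1} holds. As
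in the theorem, we consider the strong solutions issued from these data (for
their global existence when $d=3$, see \cite{Bo}).

Let $\eps=\eps_k$ with $k$ large, and define $u$ and $G$ as in
Proposition~\ref{prop:energy}. Call a quantity \emph{negligible} if it decays
exponentially in $k$. Proposition~\ref{prop:field} does not use \eqref{H2},
so the fields are bounded on $[0,1]$, uniformly in $k$. By
Lemma~\ref{lem:energy} and \eqref{Bessel}, so is $\LLL{f^\eps}_2$, and
$j^\eps$, $j$ and $S^\eps/\eps$ are bounded in $L^2((0,1)\times\R^d)$. Suppose
that \eqref{rateT} holds with $T=1$. Then $u=O(\eps^\beta)$ in that space. We
show that $\mu_k$ is negligible, which is a contradiction.

\emph{Case $d\ge2$.} Let $\varphi=\chi(-\cdot/\ell_k)$, so that
$\int\varphi\,u_0=\mu_k\|\chi\|_2^2$. By \eqref{weakpi} and \eqref{DD},
$\ddt\int\varphi\,(\pi^\eps-\rho)=O(\ell_k^{-1})$. By \eqref{Holder},
\[
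\left|\int\varphi\,(\pi^\eps-\rho^\eps)\right|
\le\eps\,\|\nabla\varphi\|_2\int|v|\,\|f^\eps(\cdot,v)\|_2\dd v
=O\big(\eps\,\ell_k^{d/2}\big).
\]
Averaging over $t\in[0,1]$ and using $\|\varphi\|_2=O(\ell_k^{d/2})$, we get
\[
\mu_k\|\chi\|_2^2
=\int_0^1\!\!\int\varphi\,u\dd x\dd t
+O\big(\ell_k^{-1}+\eps\,\ell_k^{d/2}\big)
=O\big(\ell_k^{-1}+\ell_k^{d/2-d/p'}\big).
\]
This is negligible because $p'<2$.

\emph{Case $d=1$.} Here $G_0=\mu_k$ on $[-\ell_k,\ell_k]$. Let $W=G-G_0$.
Since $\partial_tW=j-j^\eps$, the norm $\|W\|_2$ is bounded on $[0,1]$. Also
$\partial_xW=u-u_0$ is negligible in $L^2((0,1)\times\R)$. As
$\|W\|_\infty^2\le\|W\|_2\|\partial_xW\|_2$, the function $W$ is negligible in
$L^2([0,1],L^\infty)$. Now \eqref{diff} reads
\[
\rho\,G_0=-\rho W-\partial_tW-uE^\eps+\partial_x(u+S^\eps)
+\eps^2\partial_tj^\eps .
\]
Test this against a fixed $\psi\in C^\infty_c((0,1)\times\R)$ with
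$\iint\rho\psi\ne0$. Every term on the right is negligible, while the left
side equals $\mu_k\iint\rho\psi$ for large $k$.

\begin{thebibliography}{99}
\bibitem{Bl} A.~Blaustein, \emph{Diffusive limit of the
Vlasov-Poisson-Fokker-Planck model: quantitative and strong convergence
results}, arXiv:2210.10396. Also published in SIAM J. Math. Anal.; our
references and comments concern the arXiv text.

\bibitem{BF} A.~Blaustein and F.~Filbet, \emph{On a discrete framework of
hypocoercivity for kinetic equations}, arXiv:2210.02107.

\bibitem{Bo} F.~Bouchut, \emph{Existence and uniqueness of a global smooth
solution for the Vlasov-Poisson-Fokker-Planck system in three dimensions},
J. Funct. Anal., 111 (1993), pp.~239--258.

\bibitem{Br} Y.~Brenier, \emph{Convergence of the Vlasov-Poisson system to the
incompressible Euler equations}, Comm. Partial Differential Equations, 25
(2000), pp.~737--754.

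\bibitem{CJ} Y.-P.~Choi and J.~Jung, \emph{A unified relative entropy
framework for macroscopic limits of Vlasov-Fokker-Planck equations},
arXiv:2510.17455.

\bibitem{CT} Y.-P.~Choi and O.~Tse, \emph{Quantified overdamped limit for
kinetic Vlasov-Fokker-Planck equations with singular interaction forces},
arXiv:2012.00422.

\bibitem{DMS} J.~Dolbeault, C.~Mouhot and C.~Schmeiser, \emph{Hypocoercivity
for linear kinetic equations conserving mass}, Trans. Amer. Math. Soc., 367
(2015), pp.~3807--3828.

\bibitem{EM} N.~El Ghani and N.~Masmoudi, \emph{Diffusion limit of the
Vlasov-Poisson-Fokker-Planck system}, Commun. Math. Sci., 8 (2010),
pp.~463--479.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial
Differential Equations of Second Order}, Springer, 2001.

\bibitem{Go} T.~Goudon, \emph{Hydrodynamic limit for the
Vlasov-Poisson-Fokker-Planck system: analysis of the two-dimensional case},
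Math. Models Methods Appl. Sci., 15 (2005), pp.~737--752.

\bibitem{HR} M.~Herda and L.~M.~Rodrigues, \emph{Large-time behavior of
solutions to Vlasov-Poisson-Fokker-Planck equations: from evanescent
collisions to diffusive limit}, arXiv:1706.05880.

\bibitem{Kr} H.~A.~Kramers, \emph{Brownian motion in a field of force and the
diffusion model of chemical reactions}, Physica, 7 (1940), pp.~284--304.

\bibitem{PS} F.~Poupaud and J.~Soler, \emph{Parabolic limit and stability of
the Vlasov-Fokker-Planck system}, Math. Models Methods Appl. Sci., 10 (2000),
pp.~1027--1045.

\bibitem{Zh} M.~Zhong, \emph{Diffusion limit and the optimal convergence rate
of the Vlasov-Poisson-Fokker-Planck system}, arXiv:2208.03746.
\end{thebibliography}

\end{document}
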